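\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\Dp}{\mathcal{D}'}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\proofend}{\hfill\rule{0.2cm}{0.2cm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The distributional sources of the Schwarzschild and Kerr geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all distributional energy momentum tensors which arise from smooth Lorentzian regularizations of the Schwarzschild and Kerr metrics. The answer is given for arbitrary, for Kerr-Schild, for stationary, and for stationary Kerr-Schild regularizations. In particular, keeping the Kerr-Schild form does not single out the point mass $m\delta$ as the source of the Schwarzschild geometry. Neither does an energy condition: in a natural spherically symmetric class it leaves exactly a half-line of sources. Together the two requirements do. If metrics $\eta+f\,k\otimes k$ with $k$ null and $f\geq0$ obey the null energy condition and converge weakly to a Kerr metric, then the angular momentum vanishes and the source is the point mass. No symmetry is assumed in this statement.
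\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A point mass lies outside the class of sources which linear distribution theory can handle in general relativity \cite{gt}. One may still approximate the Schwarzschild metric by regular metrics and take the weak limit of their Einstein tensors. This has been done in several ways \cite{parker,bn93,bn94,ks,pr}, and the accepted outcome is
\begin{equation}\label{pointmass}
G^a{}_b=-8\pi m\,\delta(\vec x)\,\delta^a_0\delta^0_b .
\end{equation}
Heinzle and Steinbauer \cite{hs} pointed out that the regularizations based on Schwarzschild coordinates are non-smooth or degenerate. Their main result is a derivation of (\ref{pointmass}), in the setting of Colombeau algebras, for a nondegenerate regularization which is stationary, spherically symmetric and of Kerr-Schild form.

The most general statement in this direction known to us is implicit in the work of Balasin and Nachbagauer \cite{bn94}, see also \cite{bal,sv}. If the Kerr-Schild vector is kept geodesic, the mixed Ricci tensor is linear in the metric \cite{gg}, so its limit does not depend on further details. This also assigns a source to the Kerr metric. More recent treatments of point masses use a field theory on a background \cite{petrov} or perturbation theory \cite{mpu}. Outside the linear situation there are examples of regularization dependence, for strings \cite{gt}, under changes of the radial coordinate \cite{ks}, and for non-smooth approximations of the Schwarzschild metric \cite{hs}. To our knowledge it has remained open which sources come from smooth nondegenerate metrics, and which physical hypothesis selects (\ref{pointmass}).

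Here we answer both questions. Theorem \ref{class} describes the set of all sources of the Kerr family in four classes of regularizations, by conditions which are necessary and sufficient. Theorems \ref{radial} and \ref{rigid} deal with energy conditions. For the Schwarzschild metric the results are well illustrated by the family
\begin{equation}\label{TP}
(T_P)^a{}_b=\diag(3P-m,\,P,\,P,\,P)\,\delta(\vec x),\qquad P\in\R ,
\end{equation}
in which $P=0$ is the point mass. Kerr-Schild regularizations produce $T_P$ exactly for $P\leq0$. Radial regularizations obeying the null or the dominant energy condition produce it exactly for $P\geq0$, and produce no other source. Kerr-Schild metrics with nonnegative profile which obey the null energy condition always give (\ref{pointmass}), whatever their dependence on time and angles, and they cannot approximate a rotating Kerr metric at all.

Some of the ingredients are classical. That short waves contribute to the averaged curvature is the basis of \cite{isaacson,burnett,gw}, and the flexibility of curvature under $C^0$-small deformations is familiar from Riemannian geometry \cite{lohkamp}. The negative surface density of the Kerr disk was found by Israel \cite{israel}. Violations of energy conditions are known for the stationary axisymmetric models obtained from the Kerr metric by making the mass variable \cite{behm,bm}. Regular black holes obeying the dominant energy condition appear in \cite{bv,maeda}; they are of the kind which leads to $P=0$ below.

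In section \ref{prereq} we fix the notion of a source and collect the curvature formulae. Section \ref{allsources} contains the classification. In section \ref{comments} we comment on its consequences and examine energy conditions in spherical symmetry. The uniqueness theorem is proved in section \ref{unique}. The longer calculations are given in four appendices.

\section{Prerequisites}\label{prereq}

We work on $\R^4$ with coordinates $(t,\vec x)=(t,x,y,z)$ and $\eta=\diag(-1,1,1,1)$. Indices $a,\dots,e$ run from $0$ to $3$, and $i,j$ from $1$ to $3$. The Kerr metric of mass $m>0$ and rotation parameter $\ka\geq0$ is $g=\eta+h$ with $h_{ab}=fk_ak_b$ and
\begin{equation}\label{kerr}
f=\frac{2mr^3}{r^4+\ka^2z^2},\qquad
k_a=\Big(1,\frac{rx+\ka y}{r^2+\ka^2},\frac{ry-\ka x}{r^2+\ka^2},\frac zr\Big),
\end{equation}
where $r$ is the largest real root of $r^4-(|\vec x|^2-\ka^2)r^2-\ka^2z^2=0$. It is smooth and Ricci-flat outside $\Sigma=\R\times D$, where $D=\{r=0\}$ is the closed disk of radius $\ka$ in the plane $z=0$. For $\ka=0$ this is the Schwarzschild metric, with $r=|\vec x|$ and $D=\{0\}$. Putting $z=r\cos\theta$ we have $d^3x=(r^2+\ka^2\cos^2\theta)\,dr\,d\Omega$, hence $f^2d^3x\leq4m^2dr\,d\Omega$ and $h\in L^2_{loc}$. As in \cite{bn94,hs}, these coordinates fix the differentiable structure at $\Sigma$.

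\subsection*{Curvature formulae}

Let $L$ be the linearized Ricci operator of $\eta$, with indices moved by $\eta$:
\[
L[h]_{ab}=\tfrac12\big(\partial^c\partial_ah_{bc}+\partial^c\partial_bh_{ac}-\Box h_{ab}-\partial_a\partial_bh^c{}_c\big).
\]
A metric $\eta+h$ is called {\em Kerr-Schild} if at each point $h=fk\otimes k$ for some $\eta$-null covector $k$, normalized by $k_0=1$. We do not assume that $k$ is geodesic. The profile $f=h_{00}$ is as regular as $h$, and so is $k_a=h_{0a}/f$ on $\{f\neq0\}$. The determinant is $-1$ and the inverse metric is $\eta^{ab}-h^{ab}$. A dot denotes $k^c\partial_c$. Since $\dot k_0=0$, the quantity $|\dot k|^2=\dot k_a\dot k^a$ is a Euclidean square. Expressions containing $k$ are read as zero on $\{f=0\}$.

\begin{lemma}\label{ricci}
For any Lorentzian $C^{1,1}_{loc}$-metric $g$ of determinant $-1$,
\begin{equation}\label{VQ}
R^a{}_b=\partial_cV^{ac}{}_b+Q^a{}_b,\qquad
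V^{ac}{}_b=g^{ad}\Gamma^c_{db},\qquad
Q^a{}_b=-\tfrac12\Gamma^a_{ce}\,\partial_bg^{ce}.
\end{equation}
If $g=\eta+h$ is Kerr-Schild, then almost everywhere
\begin{align}
R^a{}_b&=L[h]^a{}_b-\tfrac12\partial_cW^{ac}{}_b+\tfrac12f^2k^a\,\dot k_e\partial_bk^e,\label{ksric}\\
W^{ac}{}_b&:=h^{ad}\partial_dh^c{}_b-h^{cd}\partial_dh^a{}_b=f^2(k^a\dot k^c-k^c\dot k^a)k_b,\label{W}\\
R&=L[h]^a{}_a+\tfrac12f^2|\dot k|^2,\qquad R_{ab}k^ak^b=-f|\dot k|^2 .\label{signs}
\end{align}
\end{lemma}

The proof is given in appendix \ref{appA}. Formula (\ref{VQ}) goes back to Einstein \cite{einstein}, the case $\dot k=0$ of (\ref{ksric}) is that of \cite{gg}, and the last identity is standard (\cite{exact}, Chap.~32). For the Kerr metric the lemma gives $\dot k=0$, $W=0$ and $L[h]=0$ outside $\Sigma$.

We call a metric {\em stationary} if its components do not depend on $t$. The identity $\nabla_c\nabla^aX^c=R^a{}_bX^b$ for the Killing field $X=\partial_t$ then gives Komar's formula \cite{komar}
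\begin{equation}\label{komar}
\sqrt{-g}\,R^a{}_0=\partial_jK^{aj},\qquad
K^{ac}=\tfrac12\sqrt{-g}\,g^{ad}g^{ce}(\partial_dg_{e0}-\partial_eg_{d0})=-K^{ca}.
\end{equation}

\subsection*{Regularizations and their sources}

A {\em regularization} of the Kerr metric $g$ is a net $(g_\eps)$ of smooth Lorentzian metrics on $\R^4$ such that, as $\eps\to0$,
\[
g_\eps\to g\ \text{ in }C^\infty_{loc}(\R^4\setminus\Sigma),\qquad
g_\eps\to g,\quad g_\eps^{-1}\to g^{-1}\ \text{ in }L^2_{loc}(\R^4).
\]
It has the {\em source} $T$ if $\sqrt{-g_\eps}\,G^a{}_b[g_\eps]\to8\pi T^a{}_b$ in $\Dp(\R^4)$. The use of the density follows \cite{pr}; it makes no difference for Kerr-Schild metrics. Trace reversal is an invertible linear map with constant coefficients on mixed tensors. So a source may equally be described by its {\em defect}
\begin{equation}\label{defect}
S^a{}_b=\lim_{\eps\to0}\sqrt{-g_\eps}\,R^a{}_b[g_\eps]-L[h]^a{}_b ,
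\end{equation}
where $L[h]$ is taken in the sense of distributions. The defect is supported in $\Sigma$, and $S=0$ gives the source of \cite{bn94}.

For $\ka=0$ we have $h_{ab}=\frac{2m}r\delta_{ab}+\partial_a\zeta_b+\partial_b\zeta_a$ in $\Dp$, with $\zeta_a=(2m\log r,-m\,\partial_ir)$. The operator $L$ annihilates the $\zeta$-terms and acts on the first term as $-\frac12\Delta$. Thus
\begin{equation}\label{Lschw}
L[h]^a{}_b=4\pi m\,\diag(-1,1,1,1)\,\delta(\vec x),
\end{equation}
and $S=0$ is equivalent to (\ref{pointmass}).

It suffices to construct sequences $(g_n)$. Choose $\eps_n\downarrow0$ such that $1/\eps_n$ exceeds the $C^n$-norms of $g_n$ and $g_n^{-1}$ on the ball of radius $n$, and put $g_\eps=g_n$ for $\eps_{n+1}<\eps\leq\eps_n$. This net and its inverse are moderate, so it represents a generalized metric in Colombeau's special algebra \cite{gcf}. The limits of regularizations obtained below may therefore be read as association relations, as in \cite{hs}.

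\section{The set of all sources}\label{allsources}

Formula (\ref{signs}) restricts the trace of the defect of a Kerr-Schild regularization, and (\ref{komar}) restricts the column $S^a{}_0$ in the stationary case. We show that the trace and this column are the only parts of the defect which can be restricted. Distributions independent of $t$ are identified with distributions on $\R^3$.

\begin{theorem}\label{class}
Let $m>0$, $\ka\geq0$, and let $S^a{}_b$ be any matrix of distributions supported in $\Sigma$.
\begin{itemize}
\item[(i)] $S$ is the defect of some regularization of the Kerr metric.
\item[(ii)] $S$ is the defect of a Kerr-Schild regularization if and only if $S^a{}_a$ is a nonnegative measure.
\item[(iii)] $S$ is the defect of a stationary regularization if and only if $\partial_tS=0$, $\partial_iS^i{}_0=0$ and $\langle S^0{}_0,1\rangle=0$.
\item[(iv)] $S$ is the defect of a stationary Kerr-Schild regularization if and only if $\partial_tS=0$, $S^a{}_0=0$ and $S^a{}_a$ is a nonnegative measure.
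\end{itemize}
In each case the metrics can be chosen to have determinant $-1$ and to equal the Kerr metric outside sets $\{r\leq r_\eps\}$ with $r_\eps\to0$. In (ii) and (iv) they can be chosen with $f_\eps\geq0$.
\end{theorem}

{\em Proof of necessity.} For a Kerr-Schild regularization $L[h_\eps]\to L[h]$, so (\ref{signs}) gives
\begin{equation}\label{trace}
S^a{}_a=\lim\tfrac12f_\eps^2|\dot k_\eps|^2\geq0 .
\end{equation}

For a stationary regularization clearly $\partial_tS=0$. We have $L[h]^a{}_0=\partial_jK_*^{aj}$ with $K_*^{ac}=\frac12(\partial^ah^c{}_0-\partial^ch^a{}_0)$. By (\ref{komar}), $S^a{}_0=\lim\partial_j(K_\eps^{aj}-K_*^{aj})$, and antisymmetry gives $\partial_iS^i{}_0=0$. Outside $D$ the Kerr metric has $K^{ac}=V^{ac}{}_0=K_*^{ac}$, by (\ref{Vks}) below and $W=0$. Hence $K_\eps\to K_*$ locally uniformly there. Testing with a function equal to $1$ near $D$ we find $\langle S^0{}_0,1\rangle=0$.

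If the regularization is both stationary and Kerr-Schild, (\ref{ksric}) gives $S^a{}_0=-\frac12\lim\partial_c(W_\eps)^{ac}{}_0$. By (\ref{trace}), $f_\eps\dot k_\eps$ stays bounded in $L^2_{loc}(\R^3)$ as $\eps\to0$. Then (\ref{W}) and the Cauchy-Schwarz inequality yield, for $0<b\leq1$,
\[
\limsup_{\eps\to0}\int_{r<b}|W_\eps|\,d^3x\leq C\,\|f\|_{L^2(r<b)} .
\]
The right side tends to zero with $b$, and $W_\eps\to0$ locally uniformly outside $D$. Thus $W_\eps\to0$ in $L^1_{loc}$ and $S^a{}_0=0$.\proofend
\vskip8pt

For the converse we first make the metric flat near $\Sigma$, and then create the defect inside the flat region. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[
\bar g_n=\eta+\chi(nr)\,h .
\]
This is a stationary Kerr-Schild regularization with $\dot k=0$, so its defect vanishes by (\ref{ksric}). It equals $\eta$ over the open solid ellipsoid $U_n=\{r<1/n\}\subset\R^3$, which contains $D$.

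In cases (i) and (ii) put $d=4$ and $U=\R\times U_n$. In cases (iii) and (iv) put $d=3$ and $U=U_n$, all fields being independent of $t$. A {\em filling} is a smooth Lorentzian metric $\gamma$ of determinant $-1$ such that $\gamma-\eta$ has compact support in $U\subset\R^d$. We write $\Ric[\gamma]$ for the matrix $R^a{}_b[\gamma]$. For compactly supported distributions on $\R^d$ we use, componentwise, the norms
\[
\|u\|_{-l}=\sup\{|\langle u,\varphi\rangle|:\ \|\varphi\|_{C^l}\leq1\},\qquad l=1,2 .
\]

\begin{lemma}\label{fill}
Let $F^a{}_b\in C_c^\infty(U)$ satisfy the conditions imposed on $S$ in the respective case of Theorem \ref{class}. For each $\nu>0$ there is a filling with $\sup|\gamma-\eta|<\nu$ and $\|\Ric[\gamma]-F\|_{-2}<\nu$. In cases (ii) and (iv) it can be chosen Kerr-Schild with nonnegative profile.
\end{lemma}

The fillings are constructed in appendix \ref{appB}.
\vskip8pt

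{\em Proof of sufficiency.} If $d=3$ let $F_n=S*\rho_n$. If $d=4$ let $F_n=(\chi_nS)*\rho_n$, where $\chi_n(t)\geq0$ is a compactly supported cutoff equal to $1$ for $|t|\leq n$. Here $\rho_n\geq0$ is a mollifier on $\R^d$ whose support shrinks to the origin so fast that $\supp F_n\subset U$. Then $F_n\to S$ in $\Dp$, and $F_n$ inherits the conditions on $S$. Take $\gamma_n$ from Lemma \ref{fill} with $F=F_n$ and $\nu=1/n$, and put $g_n=\bar g_n+\gamma_n-\eta$.

Since $\gamma_n\to\eta$ uniformly, $(g_n)$ is a regularization. The supports of $\bar g_n-\eta$ and $\gamma_n-\eta$ are disjoint. Hence $g_n$ has all the required properties, and
\[
\Ric[g_n]=\Ric[\bar g_n]+\Ric[\gamma_n]\to L[h]+S .
\]
This completes the proof of Theorem \ref{class}.\proofend

\section{Comments and the role of energy conditions}\label{comments}

In this section $\ka=0$. Taking $S=-L[h]$ in (i) we obtain a generalized metric associated with the Schwarzschild metric whose Einstein tensor is associated with zero on all of $\R^4$. By (\ref{Lschw}), such a regularization can be neither stationary nor Kerr-Schild.

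The source $T_P$ of (\ref{TP}) has the defect $-16\pi P\diag(0,1,1,1)\,\delta$. By (iii) it comes from a stationary regularization for every $P$. By (ii) and (iv) it comes from a Kerr-Schild regularization, stationary or not, exactly if $P\leq0$. Moreover, (iv) allows derivatives of $\delta$ of any order in the trace-free part of $S^i{}_j$. So the result of \cite{hs} does not follow from the Kerr-Schild form alone. It depends on the fact that the radial null field used there is geodesic.

It is natural to ask whether an energy condition removes the ambiguity. The null energy condition (NEC) requires $R_{ab}Y^aY^b\geq0$ for all null vectors $Y$. The dominant energy condition (DEC) implies the NEC. For a diagonal energy momentum tensor it says that the energy density is at least the modulus of each principal pressure.

We call a regularization {\em radial} if for $r>0$ it has the form
\begin{equation}\label{radmetric}
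g_\eps=-N^2\Phi\,dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad
\Phi=1-\frac{2M}r,\qquad dv=dt+\sigma\,dr,
\end{equation}
where $N>0$, $M$ and $\sigma$ are functions of $r$ and $\eps$, and $1/N$, $M$, $\sigma$ are bounded uniformly in both variables. The Schwarzschild metric has $N=\sigma=1$ and $M=m$. In Cartesian coordinates $N=\sqrt{-g_\eps}$ and $\Phi=g_\eps^{-1}(dr,dr)$, so $N\to1$ and $M\to m$ in $C^\infty_{loc}(0,\infty)$. No Kerr-Schild form is assumed.

\begin{theorem}\label{radial}
Let a radial regularization of the Schwarzschild metric obey the NEC, and put $P_\eps=\frac13\int_0^mMN'\,dr$. Then $P_\eps$ stays bounded as $\eps\to0$, $\liminf P_\eps\geq0$, and
\[
\sqrt{-g_\eps}\,G^a{}_b[g_\eps]-8\pi(T_{P_\eps})^a{}_b\to0\quad\text{in }\Dp .
\]
If $N(0)\to1$, the source is the point mass. Conversely, each $T_P$ with $P\geq0$ is the source of a radial regularization which obeys the DEC everywhere.
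\end{theorem}

The limit and its sign are derived in appendix \ref{appC}, and the examples are constructed in appendix \ref{appD}. Thus even the DEC leaves a half-line of sources. It meets the set of Kerr-Schild sources only in the point mass, which suggests imposing both conditions at once.

\section{Uniqueness in the Kerr-Schild class}\label{unique}

We now drop all symmetry assumptions and require only weak convergence. We also admit $C^{1,1}$-metrics, whose curvature is locally bounded. This is the natural regularity here, because a radial profile $f=cr^2$ gives $h_{0i}=c\,rx_i$, which is $C^{1,1}$ but not $C^2$. The final metric of \cite{hs} is of this kind too: its components $h_{0i}$ are $rx_i$ times a smooth function.

\begin{theorem}\label{rigid}
Let $g_\eps=\eta+h_\eps$ be Kerr-Schild metrics of class $C^{1,1}_{loc}$ on $\R^4$, with $f_\eps\geq0$, which obey the NEC almost everywhere. Suppose that $g_\eps$ converges in $\Dp$ to the Kerr metric with parameters $m>0$ and $\ka\geq0$. Then $\ka=0$ and
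\[
G^a{}_b[g_\eps]\to-8\pi m\,\delta(\vec x)\,\delta^a_0\delta^0_b\quad\text{in }\Dp .
\]
For $\ka=0$ such nets exist, even with the DEC.
\end{theorem}

{\em Proof.} The vector $k_\eps$ is null for $g_\eps$. By (\ref{signs}), the NEC and $f_\eps\geq0$ force $\dot k_\eps=0$ on $\{f_\eps\neq0\}$. Hence (\ref{ksric}) reduces to
\begin{equation}\label{linear}
R^a{}_b[g_\eps]=L[h_\eps]^a{}_b\to L[h]^a{}_b .
\end{equation}
For $\ka=0$ the stated limit follows from (\ref{Lschw}).

To exclude $\ka>0$ we first transfer the NEC to the fixed light cone of $\eta$, where it survives weak limits. Fix $\eps$, omit it from the notation, and write $L_{ab}$ for $L[h_\eps]_{ab}$. Consider a point where (\ref{linear}) and the NEC hold and $f>0$. There
\[
R_{ab}=g_{ac}L^c{}_b=L_{ab}+fk_a\,k^cL_{cb}.
\]
Both $R_{ab}$ and $L_{ab}$ are symmetric, so $k^cL_{cb}=\Lambda k_b$ for some number $\Lambda$. Consequently
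\[
\Pi_{ab}:=L_{ab}-\Lambda\eta_{ab}=R_{ab}-\Lambda g_{ab}\qquad\text{satisfies}\qquad\Pi_{ab}k^b=0 .
\]
If $X$ is $\eta$-null, then $Y=X-\frac12f(k_aX^a)\,k$ is $g$-null, and
\[
L_{ab}X^aX^b=\Pi(X,X)=\Pi(Y,Y)=R_{ab}Y^aY^b\geq0 .
\]
Almost everywhere on $\{f=0\}$ we have $L_{ab}=0$. Letting $\eps\to0$ we conclude that the Kerr field $h$ satisfies
\begin{equation}\label{flatnec}
L[h]_{ab}X^aX^b\geq0\quad\text{in }\Dp\text{ for every constant $\eta$-null vector }X .
\end{equation}

Suppose $\ka>0$. Near $\vec x=0$ we have $r=|z|\,s$, where
\[
s^2=\frac{2\ka^2}{\ka^2-|\vec x|^2+\sqrt{(\ka^2-|\vec x|^2)^2+4\ka^2z^2}},
\]
so $s$ is smooth and $s(0)=1$. By (\ref{kerr}), $h=|z|\,u\,k^\pm\otimes k^\pm$ for $\pm z>0$, with $u=2ms^3/(\ka^2+z^2s^4)$. The covectors $k^\pm$ are smooth up to $z=0$ and equal $(1,0,0,\pm1)$ at the origin. Thus $h$ is continuous near the origin, and $\partial_zh$ jumps across $z=0$ by $J=u(k^+\otimes k^++k^-\otimes k^-)$. The only second derivative of $h$ with a singular part is $\partial_z^2h$, and that part is $J\delta(z)$. Since $L[h]=0$ for $z\neq0$, the choice $X=\partial_t+\partial_x$ gives
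\[
L[h]_{ab}X^aX^b=-\tfrac12J(X,X)\,\delta(z)
\]
near the origin. But $J(X,X)=4m/\ka^2>0$ at the origin, contradicting (\ref{flatnec}).

Examples with $\ka=0$ are given at the end of appendix \ref{appD}.\proofend
\vskip8pt

Neither of the two main hypotheses can be omitted. Without the NEC, Theorem \ref{class}(iv) provides other sources, even for smooth stationary metrics with $f_\eps\geq0$. Without the Kerr-Schild form, Theorem \ref{radial} provides other sources, even under the DEC and spherical symmetry. We have not determined whether $f_\eps\geq0$ is needed, nor which sources the NEC allows for metrics that are neither Kerr-Schild nor radial.

\appendix

\section{The Ricci tensor}\label{appA}

We prove Lemma \ref{ricci}. If $\det g=-1$ then $\Gamma^c_{cb}=0$, so $R_{db}=\partial_c\Gamma^c_{db}-\Gamma^c_{de}\Gamma^e_{bc}$. Using $\partial_cg^{ad}=-\Gamma^a_{ce}g^{ed}-\Gamma^d_{ce}g^{ae}$ we get
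\[
R^a{}_b=\partial_c(g^{ad}\Gamma^c_{db})+\Gamma^a_{ce}\,g^{ed}\Gamma^c_{db}
+g^{ae}\Gamma^d_{ce}\Gamma^c_{db}-g^{ad}\Gamma^c_{de}\Gamma^e_{bc}.
\]
The last two terms cancel. The part of $g^{ed}\Gamma^c_{db}$ symmetric in $c,e$ is $-\frac12\partial_bg^{ce}$. This proves (\ref{VQ}).

Now let $g$ be Kerr-Schild. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So $h$, $\partial h$ and $\partial^2h$ vanish almost everywhere on $\{f=0\}$, and it suffices to compute on $\{f\neq0\}$. There $k^c\partial_ek_c=0$, whence $k^c\partial_eh_{cd}=0$. For $\Gamma_{e,db}=g_{ec}\Gamma^c_{db}$ this implies
\[
k^d\Gamma_{e,db}=\tfrac12\dot h_{eb},\qquad k^e\Gamma_{e,db}=-\tfrac12\dot h_{db},\qquad k^d\dot h_{db}=0 .
\]
Inserting $g^{ab}=\eta^{ab}-fk^ak^b$ into $V^{ac}{}_b=g^{ad}g^{ce}\Gamma_{e,db}$ we find
\begin{equation}\label{Vks}
V^{ac}{}_b=\tfrac12(\partial^ah^c{}_b+\partial_bh^{ac}-\partial^ch^a{}_b)-\tfrac12f(k^a\dot h^c{}_b-k^c\dot h^a{}_b).
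\end{equation}
The divergence of the first term is $L[h]^a{}_b$, because $h^c{}_c=0$. The second term is $-\frac12W^{ac}{}_b$, and $\dot h_{ab}=\dot fk_ak_b+f\dot k_ak_b+fk_a\dot k_b$ gives the second form in (\ref{W}). Next, $\Gamma^a_{ce}k^c=\frac12\dot h^a{}_e$, so
\[
Q^a{}_b=\tfrac14\dot h^a{}_e\,(k^e\partial_bf+2f\partial_bk^e)=\tfrac12f^2k^a\dot k_e\partial_bk^e .
\]
This proves (\ref{ksric}). Since $W^{ac}{}_a=0$, its trace is the first identity in (\ref{signs}).

Finally $R_{ab}k^ak^b=k_aR^a{}_bk^b$. Here $k_aQ^a{}_b=0$, $k^b\partial_cW^{ac}{}_b=-W^{ac}{}_b\partial_ck^b=0$ and $k^ak^b\Box h_{ab}=0$. What remains is
\[
k^ak^b\partial_a\partial_c(fk^ck_b)=fk^ak^c\,k^b\partial_a\partial_ck_b=-f|\dot k|^2 ,
\]
where the last step follows by differentiating $k^b\partial_ck_b=0$.\proofend

\section{Construction of the fillings}\label{appB}

We prove Lemma \ref{fill}. Let $\Xi$ be the space of all constant covectors if $d=4$, and of those with $\xi_0=0$ if $d=3$. Let $\mathcal M=\R^4\otimes\Xi$ be the span of the matrices $w^a\xi_b$ with $\xi\in\Xi$.

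\subsection*{Localization}

A field $F\in C_c^\infty(U)$ is the limit in $\|\cdot\|_{-1}$, hence in $\|\cdot\|_{-2}$, of its Riemann sums $\sum_lA_l\delta_{x_l}$, where $x_l\in U$ and $A_l$ is a positive multiple of $F(x_l)$. A term of such a sum may be split into several terms. These may then be moved to distinct nearby points, at arbitrarily small cost in norm. Also, $c\,\delta_{x_0}$ with $c>0$ is a norm limit of functions $\phi^2$, where $\phi\geq0$ is smooth and supported in a small ball about $x_0$.

Changes of a metric in disjoint balls contribute additively to $\Ric$ and to $K$. It is therefore enough to produce, in an arbitrarily small ball, contributions close to $\phi^2A$, for a set of $A$ whose closed convex cone contains the required values.

\subsection*{Averaging}

Let $\gamma$ be a filling, $0\neq\xi\in\Xi$, and let $p_{ab}\in C_c^\infty(U)$ be symmetric. Write $\vartheta=\lambda\xi_cx^c$. Suppose the fillings $\gamma_\lambda$ equal $\gamma$ outside a fixed compact set and satisfy, uniformly as $\lambda\to\infty$,
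\begin{equation}\label{osc}
\gamma_\lambda=\gamma+O(\lambda^{-1}),\qquad
\partial_c\gamma_\lambda=\partial_c\gamma+p\,\xi_c\cos\vartheta+O(\lambda^{-1}).
\end{equation}
We claim that, with indices moved by $\gamma$,
\begin{equation}\label{average}
R^a{}_b[\gamma_\lambda]\to R^a{}_b[\gamma]+\tfrac18w^a\xi_b\quad\text{in }\|\cdot\|_{-2},\qquad
w^a=2p^a{}_ep^{ec}\xi_c-p_{ce}p^{ce}\,\xi^a .
\end{equation}
Up to $O(\lambda^{-1})$, the symbol $\Gamma^a_{ce}$ changes by $\frac12(p^a{}_e\xi_c+p^a{}_c\xi_e-p_{ce}\xi^a)\cos\vartheta$, and $\partial_b\gamma^{ce}$ changes by $-p^{ce}\xi_b\cos\vartheta$. So in (\ref{VQ}) the change of $V$ is $u_1\cos\vartheta+O(\lambda^{-1})$, and that of $Q$ is
\[
u_2\cos\vartheta+\tfrac18w^a\xi_b\,(1+\cos2\vartheta)+O(\lambda^{-1}),
\]
with $u_1,u_2\in C_c^\infty$ independent of $\lambda$. One integration by parts shows that each oscillating term is $O(\lambda^{-1})$ in $\|\cdot\|_{-1}$. Since $\|\partial_cu\|_{-2}\leq\|u\|_{-1}$, the claim follows.

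\subsection*{Kerr-Schild fillings: cases (ii) and (iv)}

Let $\vec n,\vec e$ be constant orthonormal vectors in $\R^3$, and put $k_a=(1,\vec n)$, $e_a=(0,\vec e)$. For $\tau>0$ set
\[
\gamma=\eta+\tau\phi\,k\otimes k,\qquad\gamma_\lambda=\eta+\tau\phi\,k_\lambda\otimes k_\lambda,\qquad
k_\lambda=(1,\vec n\cos\omega+\vec e\sin\omega),\qquad\omega=\frac{2\sin\vartheta}{\tau\lambda}.
\]
These are Kerr-Schild fillings with nonnegative profile. For fixed $\tau$ they satisfy (\ref{osc}) with $p=2\phi\,(k\otimes e+e\otimes k)$. Here $p^a{}_ep^{ec}=4\phi^2k^ak^c$, so (\ref{average}) and (\ref{ksric}) give
\[
R^a{}_b[\gamma_\lambda]\to\tau L[\phi\,k\otimes k]^a{}_b+\phi^2\,\xi(k)\,k^a\xi_b .
\]
Choose first $\tau$ small and then $\lambda$ large. After rescaling $k$, $\xi$ and $\phi$, this produces the contribution $\phi^2k\otimes\xi$ for any null vector $k$ and any $\xi\in\Xi$ with $\xi(k)>0$, by a filling arbitrarily close to $\eta$.

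It remains to check that the closed convex cone generated by these matrices is the half-space $\{A\in\mathcal M:A^a{}_a\geq0\}$. The cone contains matrices of positive trace. By closure it also contains $\pm k\otimes\xi$ whenever $\xi(k)=0$, and hence the linear span of these matrices. We show that this span consists of all trace-free elements of $\mathcal M$.

For spatial $\xi\perp\vec n$, the sum and the difference of $(1,\pm\vec n)\otimes\xi$ give $\partial_t\otimes\xi$ and $\vec n\otimes\xi$. The matrices $\vec n\otimes\xi$ span the trace-free $3\times3$ matrices, which settles $d=3$. For $d=4$ we also have $(1,\pm\vec n)\otimes(-1,\pm\vec n)$. Their sum and difference give $\vec n\otimes\vec n-\partial_t\otimes dt$ and $\partial_t\otimes\vec n-\vec n\otimes dt$, which supply the remaining four dimensions.

\subsection*{General fillings: case (i)}

We prove the following statement for $d=3$ and $d=4$.
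\begin{itemize}
\item[$(*)$] For every filling $\gamma$ and every $E\in C_c^\infty(U,\mathcal M)$ there are fillings arbitrarily close to $\gamma$ in the supremum norm whose Ricci tensor is arbitrarily close to $\Ric[\gamma]+E$ in $\|\cdot\|_{-2}$.
\end{itemize}
Case (i) is the choice $\gamma=\eta$, $E=F$.

Fix $x_0\in U$ and a constant symmetric tensor $p_0$ which is trace-free for $\gamma(x_0)$. Let $p$ be $\phi$ times the $\gamma$-trace-free part of $p_0$, and define in matrix notation
\[
\gamma_\lambda=\gamma\,\exp\big(\lambda^{-1}\sin\vartheta\;\gamma^{-1}p\big).
\]
These matrices are symmetric, have determinant $-1$ and satisfy (\ref{osc}). As $\phi^2\to c\,\delta_{x_0}$, the contribution in (\ref{average}) tends to $\frac c8\,w\otimes\xi\;\delta_{x_0}$, with $w$ formed from $p_0$ and $\gamma(x_0)$.

The space $\Xi$ has dimension at least three, so it contains a nonempty open set of $\gamma(x_0)$-spacelike covectors, and hence a basis of unit spacelike ones. Let $\xi=e_1$ belong to this basis, and identify vectors with covectors by $\gamma(x_0)$. Let $e_2$ be any unit spacelike vector orthogonal to $e_1$, and $e_3$ a unit spacelike vector orthogonal to both. Then
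\begin{align*}
p_0&=4e_1\otimes e_1-\gamma(x_0)&&\text{gives}\quad w=6e_1,\\
p_0&=e_2\otimes e_2-e_3\otimes e_3\pm(e_1\otimes e_2+e_2\otimes e_1)&&\text{gives}\quad w=-2e_1\pm2e_2 .
\end{align*}
Positive combinations of these vectors include $\pm e_1$ and all the $\pm e_2$, so they exhaust $\R^4$. Thus at each point the matrices $w\otimes\xi$ generate $\mathcal M$ as a convex cone. They depend continuously on the point, and $(*)$ follows by localization.

\subsection*{Stationary fillings: case (iii)}

For $d=3$ statement $(*)$ does not reach the column $R^a{}_0$, which has to be adjusted first. The ellipsoid $U$ is diffeomorphic to $\R^3$. So its compactly supported de Rham cohomology vanishes in degree two and is detected by the integral in degree three \cite{bt}. The conditions $\partial_iF^i{}_0=0$ and $\int F^0{}_0\,d^3x=0$ therefore yield an antisymmetric $B^{ac}\in C_c^\infty(U)$ with $F^a{}_0=\partial_jB^{aj}$. We approximate $B$ by the tensor $K$ of (\ref{komar}).

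Let $Z=c_0\partial_t+c_3\partial_z$ be constant, and put $u=\lambda^{-1/2}\phi\sin\lambda x$ and $\tilde u=\lambda^{-1/2}\phi\cos\lambda x$. Let $\gamma_\lambda$ have the orthonormal coframe
\[
\theta^0=dt+u\,dy+c_0\tilde u\,dx,\qquad\theta^1=dx,\qquad\theta^2=dy,\qquad\theta^3=dz+c_3\tilde u\,dx ,
\]
with $\theta^0$ timelike. These are stationary fillings which tend to $\eta$ uniformly. The frame vectors dual to $\theta^1$ and $\theta^2$ are $E_1=\partial_x-\tilde uZ$ and $E_2=\partial_y-u\,\partial_t$. We have $(\gamma_\lambda)_{a0}dx^a=-\theta^0$ and $d\theta^0=\lambda^{1/2}\phi\cos(\lambda x)\,\theta^1\wedge\theta^2+O(\lambda^{-1/2})$. With $X\wedge Y=X\otimes Y-Y\otimes X$ this gives
\begin{align*}
K&=-\tfrac12\lambda^{1/2}\phi\cos(\lambda x)\,E_1\wedge E_2+O(\lambda^{-1/2})\\
&=-\tfrac12\lambda^{1/2}\phi\cos(\lambda x)\,\partial_x\wedge\partial_y
+\tfrac14\phi^2\sin(2\lambda x)\,\partial_x\wedge\partial_t
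+\tfrac12\phi^2\cos^2(\lambda x)\,Z\wedge\partial_y+O(\lambda^{-1/2}).
\end{align*}
Integrating by parts once, we see that $K\to\frac14\phi^2Z\wedge\partial_y$ in $\|\cdot\|_{-1}$. By permuting the spatial axes we obtain all six coordinate bivectors, with either sign.

By localization there is a filling $\gamma$, uniformly close to $\eta$, for which $\|K[\gamma]-B\|_{-1}$ is as small as we like. Then $\|R^a{}_0[\gamma]-F^a{}_0\|_{-2}$ is small by (\ref{komar}). Now keep $\gamma$ fixed and apply $(*)$ with $E^a{}_0=0$ and $E^a{}_j=F^a{}_j-R^a{}_j[\gamma]$. This proves Lemma \ref{fill}.\proofend

\section{Weak limits in the radial case}\label{appC}

Write (\ref{radmetric}) as $g_2+r^2d\Omega^2$ and put $\mu=NM$. The standard formulae for a warped product give the covariant Ricci tensor $A_1\,g_2+A_2\,dr^2+A_3\,r^2d\Omega^2$, where
\begin{gather}
Nr^2A_1=-\kappa',\qquad A_2=\frac{2N'}{Nr},\qquad Nr^2A_3=N-(rN\Phi)'=2\mu'-rN',\label{A123}\\
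\kappa:=\frac{r^2(N^2\Phi)'}{2N}=\mu-r\mu'+r(r-M)N' .\label{kappa}
\end{gather}
With $n_i=x_i/r$ the mixed Cartesian components are
\[
R^0{}_0=A_1,\quad R^i{}_0=0,\quad R^0{}_j=A_2(N^{-1}-\sigma\Phi)\,n_j,\quad
R^i{}_j=(A_1+A_2\Phi)\,n_in_j+A_3(\delta_{ij}-n_in_j).
\]
Each $g_\eps$ is smooth at the centre, so $\kappa$ and $\mu$ tend to zero as $r\to0$ for fixed $\eps$.

The NEC for the null vector $\partial_r$ (at fixed $v$) says $N'\geq0$. Since $N\to1$ for $r>0$, on every interval $(0,b)$ the measures $N'dr$ have bounded mass and concentrate at $r=0$. Hence $P_\eps$ stays bounded, $P_\eps\to0$ if $N(0)\to1$, and
\begin{equation}\label{conc}
\int_0^brN'\,dr\to0,\qquad\mu\to m\ \text{ pointwise and boundedly on }(0,b).
\end{equation}

Let $\varphi\in C_c^\infty(\R^3)$, and let $\psi(r)$ be the integral of $\varphi(r\vec n)$, or of $n_in_j\varphi(r\vec n)$, over the unit sphere. This function is smooth and even, so $\psi'=O(r)$. Integrating by parts and using (\ref{conc}) we obtain
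\begin{align*}
\int Nr^2A_1\psi\,dr&=\int\mu\,(2\psi'+r\psi'')\,dr+\int r(r-M)N'\psi'\,dr\to-m\,\psi(0),\\
\int Nr^2A_3\psi\,dr&=-2\int\mu\psi'\,dr-\int rN'\psi\,dr\to2m\,\psi(0),\\
\int Nr^2A_2\Phi\,\psi\,dr&=\int(2r-4M)N'\psi\,dr=-12P_\eps\,\psi(0)+o(1).
\end{align*}
Moreover $|Nr^2A_2(N^{-1}-\sigma\Phi)|\leq CN'$ on bounded sets, while the spherical integral of $n_j\varphi$ is $O(r)$. So $NR^0{}_j\to0$. Since $\int n_in_j\,d\Omega=\frac{4\pi}3\delta_{ij}$, we arrive at
\[
NR^a{}_b=\big[4\pi m\diag(-1,1,1,1)-16\pi P_\eps\diag(0,1,1,1)\big]\delta(\vec x)+o(1)\quad\text{in }\Dp .
\]
Trace reversal gives the limit stated in Theorem \ref{radial}.

The sign of $P_\eps$ needs an argument, because the NEC allows $M$ to be negative. Take $\eps$ so small that $\Phi(m)<0$ and $N(m)\leq2$. Put $H=N^2\Phi$ and
\[
Y=\kappa-rN\Phi=\frac{r^4}{2N}\Big(\frac H{r^2}\Big)'.
\]
Let $(r_1,r_2)$ be a component of $\{H>0\}\cap(0,m)$, so that $H(r_2)=0$. On it $H^{-1/2}\partial_v+r^{-1}\partial_\theta$ is null, and the NEC gives $A_3\geq A_1$. By (\ref{A123}) this means $Y'\geq-N\geq-2$.

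If $r_1=0$, then $Y\to0$ as $r\to r_1$. If $r_1>0$, then $H(r_1)=0\leq H'(r_1)$ and $Y(r_1)\geq0$. In both cases $Y\geq-2r$, hence $(H/r^2)'\geq-8/r^3$. Integration from $r$ to $r_2$ yields $H\leq4$.

Thus $\Phi\leq4/N^2$ on all of $(0,m)$. Since $1/N$ is bounded, $M\geq-Cr$ there, and (\ref{conc}) gives $\liminf P_\eps\geq0$.\proofend

\section{Regularizations obeying the dominant energy condition}\label{appD}

Put $s=\log(r/\eps)$; a subscript $s$ denotes $d/ds$. For $\ell>0$ choose a smooth function $q(s)$ with
\[
0<q\leq3,\qquad-q\leq q_s\leq0,
\]
such that $q=3$ near $-\infty$, $q=1$ on $[0,\ell]$, and $q$ is a multiple of $e^{-s}$ near $+\infty$. We use the same tail for all $\ell$, so that $q_*=\int_\ell^\infty q\,ds$ does not depend on $\ell$. For $\alpha\in C_c^\infty((0,\ell))$ with $0\leq\alpha<1$ define
\[
N=\exp\Big(-\int_s^\infty\alpha\Big),\qquad M=m\exp\Big(-\int_s^\infty(q-2\alpha)\Big).
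\]

Near the centre $N$ is constant and $\Phi=1-cr^2/\eps^3$. Choose $\sigma=1/(N\Phi)$ near $r=0$. Interpolate convexly to $\sigma=1$ within the central ball on which $\Phi\geq\frac12$, and keep $\sigma=1$ outside that ball. Near the centre the metric is then $-N^2\Phi\,dt^2+\Phi^{-1}dr^2+r^2d\Omega^2$, a de Sitter metric which is smooth in Cartesian coordinates.

The functions $N^{\pm1}$, $M$, $\sigma$ are uniformly bounded, so $|g_\eps^{\pm1}|\leq C(1+1/r)$. For large $r/\eps$ we have $N=\sigma=1$ and $M=me^{-c'\eps/r}$. By dominated convergence, $(g_\eps)$ is a radial regularization.

By (\ref{A123}) and (\ref{kappa}), $\kappa=\mu(1-q)+r\alpha N$, and the Einstein tensor is
\[
-\frac{2M'}{r^2}\,g_2+A_2\,dr^2+p_\perp\,r^2d\Omega^2,\qquad
r^3p_\perp=M\big[(q-\alpha)(1-q)+2\alpha-q_s\big]+r(\alpha_s+\alpha^2).
\]
We absorb the factor $8\pi$ into the density $\varrho$ and the pressures $p_\parallel$, $p_\perp$.

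Outside $\supp\alpha$ we have $A_2=0$ and $\varrho=-p_\parallel=2qM/r^3$. The bounds on $q$ give $|q(1-q)-q_s|\leq2q$, that is $|p_\perp|\leq\varrho$.

On $\supp\alpha$ we have $q=1$ and $r=O(\eps)$, while $M$ is bounded below independently of $\eps$. So $\Phi<0$ there for small $\eps$. The Einstein tensor is diagonal in an orthonormal frame adapted to the timelike covector $dr$, with
\[
r^3\varrho=2M-2\alpha r,\qquad r^3p_\parallel=2M(2\alpha-1),\qquad r^3p_\perp=2\alpha M+O(\eps).
\]
Here $\varrho+p_\parallel=-A_2\Phi\geq0$ exactly. Since $\max\alpha<1$, also $\varrho>p_\parallel$ and $\varrho>|p_\perp|$ for small $\eps$. Thus the DEC holds everywhere.

For small $\eps$ the number
\[
3P_\eps=\int\mu\,\alpha\,ds=me^{-q_*}\int_0^\ell\alpha(s)\exp\Big(-\int_s^\ell(1-\alpha)\Big)ds
\]
does not depend on $\eps$. It tends to $me^{-q_*}\ell$ as $\alpha$ increases to $1$ on $(0,\ell)$, and $\ell$ is arbitrary. Multiplying $\alpha$ by a factor in $[0,1]$ we reach all smaller nonnegative values by continuity. So every $P\geq0$ occurs, and Theorem \ref{radial} is proved.

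Finally take $\alpha=0$ and $\sigma=1$ throughout. Then $g_\eps=\eta+\frac{2M}r(dt+dr)^2$ is Kerr-Schild with nonnegative profile. It obeys the DEC for $r>0$ and converges to the Schwarzschild metric in $L^2_{loc}$. Near the centre $h_\eps$ is a constant multiple of $(r\,dt+x_i\,dx^i)^2$, which is $C^{1,1}$. This gives the last assertion of Theorem \ref{rigid}.\proofend

\end{document}
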